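\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ss}{\mathcal S}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Displacing Lagrangian toric fibers symmetrically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the displacement of Lagrangian fibers in a toric $2n$-manifold by Hamiltonian isotopies that commute with a subgroup of the torus. A probe gives such an isotopy for a subtorus of dimension $n-1$. We prove a converse that needs only finite symmetry: a fiber that can be displaced with $(\Z/m)^{n-1}$ symmetry, for $m$ sufficiently divisible, can be displaced by a probe. Near the center of a monotone polytope any prime $m>n+1$ will do. Hence the star Ewald condition is equivalent to an equivariant form of the statement that the central fiber is a stem. We also construct, in every dimension, a closed smooth toric manifold with an open set of fibers that are not displaced by any Hamiltonian isotopy commuting with a nontrivial element of the torus. The Ewald conjecture itself, and the displacement problem without symmetry, are not settled here.
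\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed symplectic toric manifold of dimension $2n$, with torus $T=\R^n/\Z^n$, moment map $\Phi$ and moment polytope $\De$. Over each interior point $u$ of $\De$ lies a Lagrangian torus $L_u=\Phi^{-1}(u)$. The basic problem is to decide when $L_u$ can be displaced by a Hamiltonian isotopy. In this note we ask how much of the symmetry of $M$ such an isotopy can retain.

\begin{defn}
Let $G$ be a subgroup of $T$. The fiber $L_u$ is \textbf{$G$-displaceable} if $\phi_1(L_u)\cap L_u=\emptyset$ for some Hamiltonian isotopy $\phi_t$, $t\in[0,1]$, that commutes with $G$.
\end{defn}

Equivalently, the generating functions $H_t$ can be taken to be $G$-invariant. Here are two examples.

\smallskip
\noindent$\bullet$ On $S^2$, an isotopy that commutes with a nontrivial rotation about the vertical axis fixes both poles. It therefore displaces no circle of latitude.

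\smallskip
\noindent$\bullet$ On $\C P^n$, every fiber other than the Clifford torus is displaced by a transposition of two homogeneous coordinates. This is joined to the identity in a copy of $U(2)$ that commutes with a subtorus of dimension $n-1$.

\smallskip
The second example is an instance of McDuff's method of \emph{probes} \cite{M}. A probe is a segment that runs across $\De$, starting in the interior of a facet, in a direction $\la\in\Z^n$ integrally transverse to that facet. It displaces the fibers over its first half. The isotopy commutes with the $(n-1)$-torus
\[
T_\la=\{[\xi]\in T:\ \langle\xi,\la\rangle\in\Z\}.
\]

Obstructions come from Floer theory. Some fiber is always nondisplaceable \cite{EP1,FOOO1}, and bulk deformations often detect others \cite{FOOO2}. But a gap remains. McDuff found polygons with an open set of points that are neither displaced by probes nor detected by Floer theory, and such sets persist for the extended probes of Abreu--Borman--McDuff \cite{ABM}. Our first result shows that there is no gap once the isotopy is required to have a large finite symmetry group.

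\begin{theorem}\label{thm:large}
For every smooth polytope $\De\subset\R^n$ and every $u\in\intt\De$ there is an integer $m_0$ with the following property. If $m_0$ divides $m$ and $G\subset T$ is isomorphic to $(\Z/m)^{n-1}$, then $L_u$ is $G$-displaceable if and only if $u$ is displaceable by a probe whose direction $\la$ satisfies $G\subset T_\la$.
\end{theorem}

Now let $\De$ be monotone, normalized so that all its facets have affine distance $1$ from $0$. Entov and Polterovich \cite{EP2} asked whether $L_0$ is a \emph{stem}, that is, whether all the other fibers are displaceable. McDuff related this question to the set
\[
\Ss(\De)=\{\la\in\Z^n\smallsetminus\{0\}:\ \pm\la\in\De\},
\]
which by Ewald's conjecture \cite{Ew} should contain a basis of $\Z^n$. She calls $\De$ \emph{star Ewald} if for every proper face $f$ there is $\la\in\Ss(\De)$ such that, of the facets containing $f$, exactly one contains $\la$ and none contains $-\la$. By \cite[Theorem~1.2]{M} this holds exactly when probes displace all nonzero interior points. The condition is known for deeply monotone polytopes \cite{CPS} and, more generally, for unimodular ones \cite{Tu1}. It fails for a $6$-dimensional polytope found by Paffenholz (see \cite{CPS}). Recent work on $\Ss(\De)$ is surveyed in \cite{Tu2}.

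One might suspect that $\Ss(\De)$ enters only because of the particular way in which probes are built. In fact it is forced by a finite symmetry whose order depends only on the dimension. Write $T_\la[p]$ for the $p$-torsion subgroup of $T_\la$.

\begin{theorem}\label{thm:mono}
Let $\De\subset\R^n$ be monotone and let $p>n+1$ be prime.

\smallskip
\noindent{\rm(i)} Let $G\subset T$ be isomorphic to $(\Z/p)^{n-1}$. There are $G$-displaceable fibers arbitrarily close to $L_0$ if and only if $G=T_\la[p]$ for some $\la\in\Ss(\De)$. In that case $G$ determines $\la$ up to sign.

\smallskip
\noindent{\rm(ii)} $\De$ is star Ewald if and only if each fiber other than $L_0$ is $G$-displaceable for some $G\cong(\Z/p)^{n-1}$.
\end{theorem}

Part (i) recovers $\Ss(\De)$ from Hamiltonian dynamics, and so gives the Ewald conjecture a meaning that does not refer to any method of displacement. Combined with Paffenholz's example, the proof shows that the equivariant form of the stem question has a negative answer.

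\begin{cor}\label{cor:paff}
There is a monotone toric manifold of dimension $12$ with an interval of fibers none of which is $G$-displaceable for any $G\cong(\Z/11)^5$.
\end{cor}

Our last result concerns small groups. For a single fixed $G$ it is easy to produce many fibers that are not $G$-displaceable. The point is that one open set can resist all subgroups at once, including those of order two.

\begin{theorem}\label{thm:open}
For every $n\ge2$ there are a smooth polytope $\De\subset\R^n$ and a nonempty open set $U\subset\intt\De$ such that, for $u\in U$, no Hamiltonian isotopy that displaces $L_u$ commutes with a nontrivial element of $T$.
\end{theorem}

Thus these fibers cannot be displaced by lifting an isotopy from a symplectic reduction by a nontrivial subtorus, whatever method is used downstairs. When $n=2$, one can take $M$ to be a nine point blow up of $\C P^2$; see Example~\ref{ex:12}.

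The proofs treat $M/G$ as a toric orbifold and use the ghost facets of Wilson--Woodward \cite{WW}. Those authors, and Cho--Poddar \cite{CP}, found open sets of nondisplaceable fibers in orbifolds; see also \cite{ABM}. The idea of lifting a displacement to a product of projective spaces is due to Abreu--Macarini \cite{AM}. We add no new Floer theory. What is new is the analysis of the lattices that arise as $G$ varies.

\medskip
\noindent\textbf{What is not proved.}
These results fall short of the two main problems in the subject. We do not prove the Ewald conjecture. Nor do we decide whether a closed smooth toric manifold can have an open set of fibers that are nondisplaceable in the ordinary sense: our obstruction gives nothing new when $G$ is trivial.

\section{The method of ghost facets}

\subsection{Basic notions}

We assume throughout that $n\ge2$. Write
\[
\De=\{x\in\R^n:\ \ell_i(x)\ge0,\ 1\le i\le N\},\qquad \ell_i(x)=\kappa_i-\langle\eta_i,x\rangle,
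\]
where $\eta_i$ is the primitive outward normal to the facet $F_i$. For $u\in\intt\De$ let
\[
h_u(\xi)=\max_{x\in\De}\langle\xi,x-u\rangle,\qquad \xi\in\R^n .
\]
This function is convex, positively homogeneous and linear on each cone of the normal fan, and $h_u(\eta_i)=\ell_i(u)$. If $G\subset T$ is finite, its preimage $N_G\subset\R^n$ is a lattice containing $\Z^n$. By compactness of the fibers, the set of $u$ for which $L_u$ is $G$-displaceable is open.

\begin{lemma}\label{le:probe}
Let $\la\in\Z^n$ be primitive and put $c_i=\langle\eta_i,\la\rangle$.

\smallskip
\noindent{\rm(i)} If $|c_1|=1$ and $\ell_j(u)>|c_j|\,\ell_1(u)$ for all $j\ne1$, then $u$ is displaceable by a probe with direction $\pm\la$.

\smallskip
\noindent{\rm(ii)} If $u$ is displaceable by a probe with direction $\pm\la$, then $L_u$ is $T_\la$-displaceable.
\end{lemma}

\begin{proof}
In (i), the point $u+c_1\ell_1(u)\la$ lies in the interior of $F_1$, while its reflection $u-c_1\ell_1(u)\la$ lies in $\intt\De$.

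For (ii), choose coordinates in which the initial facet is $\{x_1=0\}$ and the probe is the $x_1$-axis. Let $u=(b,0,\dots,0)$. Then $M$ contains a toric open set
\[
D^2(A)\times T^{n-1}\times(-\delta,\delta)^{n-1},\qquad A>2b,
\]
where $D^2(A)$ is the disc of area $A$, the group $T_\la$ acts on the middle factor, and $L_u=\partial D^2(b)\times T^{n-1}\times\{0\}$. Take a compactly supported Hamiltonian on $D^2(A)$ that displaces $\partial D^2(b)$, and multiply it by a cutoff function of the last factor that equals $1$ near $0$.
\end{proof}

\subsection{Lifting a displacement}

Fix $u$ and a finite subgroup $G\subset T$. A \emph{ghost} is a pair $(\xi,a)$ with $\xi\in N_G$ and $a>h_u(\xi)$. The affine function $a-\langle\xi,x-u\rangle$ is then strictly positive on $\De$.

Put $a_i=\ell_i(u)$ for $i\le N$, and let $(\eta_k,a_k)$, $N<k\le r$, be any finite list of ghosts, repetitions being allowed. Set $\ell_k(x)=a_k-\langle\eta_k,x-u\rangle$ for all $k\le r$. Normalize the symplectic form on $\C^r$ so that $T^r$ has moment map $(|z_k|^2)_k$. Let $K\subset T^r$ be the subtorus with Lie algebra
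\[
\mathfrak k=\Bigl\{t\in\R^r:\ \sum t_k\eta_k=0\Bigr\}.
\]
The level set of its moment map through the product torus $\widehat L=\{|z_k|^2=a_k\}$ is
\[
Z=\{z\in\C^r:\ \text{there is } x\in\De \text{ with } |z_k|^2=\ell_k(x)\text{ for all }k\}.
\]
This is compact, and the coordinates $z_k$ with $k>N$ do not vanish on it. Since the normals to facets with a common point are independent, $K$ acts locally freely on $Z$.

\begin{lemma}\label{le:lift}
If $L_u$ is $G$-displaceable, then $\widehat L$ is displaced by a compactly supported $K$-invariant Hamiltonian on $\C^r$.
\end{lemma}

\begin{proof}
Define $\pi:\R^N\to\R^n$ by $\pi(e_i)=\eta_i$, and let $K_0\subset K_G\subset T^N$ be the preimages of the identity and of $G$ under the induced map of tori. By Delzant's construction $M=Z_0/K_0$, where $Z_0\subset\C^N$ is defined like $Z$ but without ghosts. Pull a $G$-invariant displacing Hamiltonian $H_t$ back to $Z_0$, and extend it to a compactly supported $K_G$-invariant function $\widetilde H_t$ on $\C^N$. Its flow preserves $Z_0$ and covers that of $H_t$.

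For $k>N$ choose $\tau_k\in\R^N$ with $\pi(\tau_k)=\eta_k$, and write $z_k=|z_k|e^{2\pi i\theta_k}$. With $z'=(z_1,\dots,z_N)$, define a function on $\C^N\times(\C^*)^{r-N}$ by
\[
\widehat H_t(z)=\widetilde H_t(g\cdot z'),\qquad g=\exp\Bigl(\sum_{k>N}\theta_k\tau_k\Bigr)\in T^N .
\]
This is well defined because $\exp\tau_k\in K_G$. An element $s=(s',s_{N+1},\dots,s_r)$ of $\mathfrak k$ multiplies $g\cdot z'$ by $\exp(s'+\sum_{k>N} s_k\tau_k)$, which lies in $K_0$. So $\widehat H_t$ is $K$-invariant. Cut it off by a $T^r$-invariant function that equals $1$ near $Z$.

The resulting flow preserves $Z$. Near $Z$ the Hamiltonian does not depend on $|z_k|$ for $k>N$, so the angles $\theta_k$ are constant along trajectories in $Z$. Therefore $g\cdot z'(t)$ is a trajectory of $\widetilde H_t$ in $Z_0$. A trajectory from $\widehat L$ to $\widehat L$ would thus give a trajectory of $H_t$ from $L_u$ to $L_u$.
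\end{proof}

\subsection{Two obstructions}

The first obstruction is all that we need for Theorem~\ref{thm:open}.

\begin{prop}\label{prop:cliff}
Suppose that for each $i\le N$ the vector $-\eta_i$ is a sum of vectors $\xi\in N_G$ with $h_u(\xi)<\ell_i(u)$. Then $L_u$ is not $G$-displaceable.
\end{prop}

\begin{proof}
For each $i$ take one ghost $(\xi,\ell_i(u))$ for each summand. The indices $1,\dots,r$ then fall into $N$ blocks. In each block the $a_k$ are equal and the $\eta_k$ sum to zero. Hence $K$ contains the diagonal circle of every block. The reduction of $\C^r$ by these circles is a product of projective spaces, and $\widehat L$ reduces to the product of their Clifford tori. This torus is nondisplaceable: some fiber is nondisplaceable by \cite{EP1,FOOO1}, and all the others are displaced by permuting coordinates. Now apply Lemma~\ref{le:lift}.
\end{proof}

For Theorems~\ref{thm:large} and~\ref{thm:mono} we must also handle points that are equidistant from several facets. Let $\Lambda_0$ be the ring of series $\sum_j b_jq^{t_j}$ with $b_j\in\C$ and $0\le t_j\to\infty$. We use the following result of Woodward \cite{W} and Wilson--Woodward \cite{WW}; see also \cite[\S3]{ABM}.

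\begin{theorem}[\cite{W,WW}]\label{thm:WW}
Let $K$, $Z$ and $\widehat L$ be as above. Suppose that there are $\gamma_1,\dots,\gamma_r\in\Lambda_0$ with nonzero constant terms such that
\[
\sum_{k=1}^r\gamma_k\,q^{a_k}\eta_k=0 .
\]
Then $\widehat L/K$ is nondisplaceable in the orbifold $Z/K$. That is, no $K$-invariant Hamiltonian displaces $\widehat L$.
\end{theorem}

The hypothesis says that $\beta=0$ is a critical point of the bulk deformed potential $\sum_k e^{\alpha_k+\langle\eta_k,\beta\rangle}q^{a_k}$, where $e^{\alpha_k}=\gamma_k$.

\begin{prop}\label{prop:span}
Suppose that each $\eta_i$, $i\le N$, lies in the real span of
\[
\{\eta_j:\ j\le N,\ j\ne i,\ \ell_j(u)\le\ell_i(u)\}\ \cup\ \{\xi\in N_G:\ h_u(\xi)<\ell_i(u)\}.
\]
Then $L_u$ is not $G$-displaceable.
\end{prop}

\begin{proof}
For each $i$ choose finitely many vectors $\xi$ from the second set that suffice, and list each ghost $(\xi,\ell_i(u))$ twice. Then for every $j\le r$ there is $t^j\in\mathfrak k$ with $t^j_j\ne0$ and with $t^j_k=0$ whenever $a_k>a_j$. For $j\le N$ this is the hypothesis, and for a ghost one takes the difference of its two copies. Put
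\[
\gamma_k=\sum_j\eps_j\,t^j_k\,q^{a_j-a_k}\in\Lambda_0,\qquad \eps_j\in\C .
\]
Then $\sum_k\gamma_kq^{a_k}\eta_k=0$. The constant term of $\gamma_k$ is a linear form in the $\eps_j$ in which $\eps_k$ occurs. Hence all the constant terms are nonzero for generic $\eps_j$. The result follows from Theorem~\ref{thm:WW} and Lemma~\ref{le:lift}.
\end{proof}

Let $a(u)=\min_{i\le N}\ell_i(u)$, and consider the rational subspace
\[
V_G(u)=\operatorname{span}\{\xi\in N_G:\ h_u(\xi)<a(u)\}.
\]

\begin{cor}\label{cor:V}
Suppose that $L_u$ is $G$-displaceable. Then $V_G(u)\ne\R^n$. If $V_G(u)=\la^\perp$ is a hyperplane, then among the facets not parallel to $\la$ there is a unique one, say $F_1$, for which $\ell_i(u)$ is least. Moreover
\begin{equation}\label{eq:free}
h_u(\xi)\ge\ell_1(u)\qquad\text{for all }\xi\in N_G\smallsetminus\la^\perp .
\end{equation}
\end{cor}

\begin{proof}
The hypothesis of Proposition~\ref{prop:span} must fail for some index, say $i=1$. The span in question contains $V_G(u)$ and omits $\eta_1$. So $V_G(u)\ne\R^n$. If $V_G(u)=\la^\perp$ then the span equals $\la^\perp$, and this is what is claimed.
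\end{proof}

\section{Large symmetry groups}

\subsection{Arbitrary polytopes}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The ``if'' statement is Lemma~\ref{le:probe}(ii). For the converse, write $a=a(u)$ and choose $C$ with $h_u(\xi)\le C\|\xi\|_\infty$ for all $\xi$. Choose $m_0$ so that
\[
nC\,m_0^{-1/2}<a/2
\]
and so that $m_0$ is divisible by every positive integer up to $2\max_i\ell_i(u)/a$. Suppose that $L_u$ is $G$-displaceable.

\smallskip
\noindent\textbf{Step 1:} \emph{$V_G(u)$ is a hyperplane.}

The lattice $N_G$ has index $m$ in $\frac1m\Z^n$. Fix $j<k$. There are more than $m$ points $(\alpha e_j+\beta e_k)/m$ with integers $0\le\alpha,\beta\le\sqrt m$, so two of them are congruent modulo $N_G$. Their difference is a nonzero vector $\xi_{jk}\in N_G$ with $\|\xi_{jk}\|_\infty\le m^{-1/2}$.

Any two of the basis vectors $e_j$ are dependent modulo the span of the $\xi_{jk}$. So this span has codimension at most $1$. It lies in $V_G(u)$, which is proper by Corollary~\ref{cor:V}. Hence both equal $\la^\perp$ for some primitive $\la\in\Z^n$. Put $c_i=\langle\eta_i,\la\rangle$ and let $F_1$ be as in that corollary.

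\smallskip
\noindent\textbf{Step 2:} \emph{$G=T_\la[m]$, $|c_1|=1$, and every nonzero $c_j$ divides $m$.}

Choose a basis of $\la^\perp$ from the $\xi_{jk}$. Rounding coefficients shows that each point of $\la^\perp$ is within distance $nm^{-1/2}$ of $N_G\cap\la^\perp$ in the norm $\|\cdot\|_\infty$. Write $\langle N_G,\la\rangle=\frac1d\Z$, where $d$ is a positive integer. If $\zeta\in\R^n$ and $\langle\zeta,\la\rangle$ is a nonzero multiple of $1/d$, it follows that there is $\xi\in N_G\smallsetminus\la^\perp$ with $h_u(\xi)<h_u(\zeta)+a/2$. By \eqref{eq:free},
\[
h_u(\zeta)>\ell_1(u)-a/2\ge\ell_1(u)/2 .
\]
Take $\zeta=\eta_j/(d|c_j|)$, where $c_j\neq0$. We get
\[
d\,|c_j|<2\,\ell_j(u)/\ell_1(u).
\]
For $j=1$ this gives $d=|c_1|=1$. Thus $G\subset T_\la$, and $G=T_\la[m]$ since the two groups have the same order. For the other $j$ it shows that $c_j$ divides $m_0$.

\smallskip
\noindent\textbf{Step 3:} \emph{$\ell_j(u)>|c_j|\,\ell_1(u)$ for all $j\ne1$.}

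This is clear if $c_j=0$, and follows from the uniqueness of $F_1$ if $|c_j|=1$. Suppose that $|c_j|\ge2$ and that the inequality fails. The function $\ell_j-|c_j|\ell_1$ is nonconstant because $\eta_j$ is primitive. So it is negative at points $u'$ arbitrarily close to $u$. For such $u'$, the fiber $L_{u'}$ is still $G$-displaceable, the space $V_G(u')$ contains the $\xi_{jk}$ and so equals $\la^\perp$, and $F_1$ is still the nearest facet not parallel to $\la$. By Step 2 the vector $\eta_j/|c_j|$ lies in $N_G\smallsetminus\la^\perp$. It violates \eqref{eq:free} at $u'$, a contradiction.

\smallskip
The theorem now follows from Lemma~\ref{le:probe}(i).
\end{proof}

\subsection{Monotone polytopes}

Let $\De$ be monotone, so that all $\kappa_i=1$. A nonzero $\la\in\Z^n$ lies in $\Ss(\De)$ exactly when every $\langle\eta_i,\la\rangle$ lies in $\{0,\pm1\}$. The bound $p>n+1$ enters through the next lemma.

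\begin{lemma}\label{le:res}
Let $p>n+1$ be prime and let $\mu\in\Z^n$ be nonzero mod $p$. Then the residues $\rho_i=\langle\eta_i,\mu\rangle\bmod p$ take at least two different nonzero values.
\end{lemma}

\begin{proof}
The $\eta_i$ generate $\Z^n$, so the set $S=\{i:\rho_i\ne0\}$ is nonempty. Suppose that $\rho_i$ is constant on $S$. By a \emph{relation} we mean a vector $t\in\Z_{\ge0}^N$ with $\sum t_i\eta_i=0$. For every relation, $t(S):=\sum_{i\in S}t_i$ is divisible by $p$. Since $\De$ is bounded, there are relations with $t(S)>0$. Choose one for which $\sum_i t_i$ is least.

The facets with $t_i>0$ have dependent normals, so they have no common point. Choose a minimal set $I$ of them with no common point. Then $|I|\le n+1$, because $\De$ is simple. By smoothness we may write
\[
\sum_{i\in I}\eta_i=\sum_k s_k\eta_k,
\]
where the $s_k\ge0$ are integers and the $\eta_k$ with $s_k>0$ lie in one cone of the normal fan. Since the facets in $I$ do not meet,
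\[
\sum_k s_k=h_0\Bigl(\sum_{i\in I}\eta_i\Bigr)<|I|.
\]
Thus $t'=t-\mathbf 1_I+s$ is a relation with smaller sum, and so $t'(S)=0$. Hence $0<t(S)\le|I|<p$, which is impossible.
\end{proof}

Consider the following neighborhood of $0$:
\[
U_p=\Bigl\{u\in\intt\De:\ (p-1)\max_i\ell_i(u)<p\,\min_i\ell_i(u)\Bigr\}.
\]
Say that $\la\in\Ss(\De)$ is \emph{good for $u$} if, among the facets not parallel to $\la$, there is a unique one for which $\ell_i(u)$ is least. In this case $u$ is displaceable by a probe with direction $\pm\la$, by Lemma~\ref{le:probe}(i). Because $\ell_i(tu)=1-t\langle\eta_i,u\rangle$, being good depends only on the ray through $u$.

\begin{prop}\label{prop:mono}
Let $p>n+1$ be prime, $u\in U_p$ and $G\cong(\Z/p)^{n-1}$. Then $L_u$ is $G$-displaceable if and only if $G=T_\la[p]$ for some $\la\in\Ss(\De)$ that is good for $u$.
\end{prop}

\begin{proof}
The ``if'' statement follows from Lemma~\ref{le:probe}. Conversely, suppose that $L_u$ is $G$-displaceable. There is $\mu\in\Z^n$, nonzero mod $p$, with
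\[
N_G=\{\xi\in\tfrac1p\Z^n:\ \langle\xi,\mu\rangle\in\Z\}.
\]
Define $\rho_i$ as in Lemma~\ref{le:res}. By Corollary~\ref{cor:V} we may choose a primitive $\la\in\Z^n$ that annihilates $V=V_G(u)$. Put $c_i=\langle\eta_i,\la\rangle$.

Let $\alpha,\beta\ge0$ be integers with $\alpha+\beta\le p-1$ and $\alpha\rho_i+\beta\rho_j=0$. Then $\xi=(\alpha\eta_i+\beta\eta_j)/p$ lies in $N_G$, and $h_u(\xi)<a(u)$ since $u\in U_p$. Therefore
\begin{equation}\label{eq:rel}
\alpha c_i+\beta c_j=0 .
\end{equation}
In particular $c_i=0$ whenever $\rho_i=0$.

Suppose next that $\rho_i$ and $\rho_j$ are nonzero and different. Then $-\rho_i/\rho_j$ and $-\rho_j/\rho_i$ are represented by integers $\beta,\beta'\in[1,p-2]$, and \eqref{eq:rel} gives
\[
c_i=-\beta c_j,\qquad c_j=-\beta'c_i .
\]
Hence either $c_i=c_j=0$, or else $c_i=-c_j\ne0$ and $\rho_i=-\rho_j$.

Join two indices with nonzero residues if their residues differ. By Lemma~\ref{le:res} this graph is connected and has an edge. Since $\la\ne0$, the second alternative holds on every edge. So there are a nonzero integer $c$, a nonzero residue $\rho$ and signs $\sigma_i\in\{0,\pm1\}$ with
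\[
c_i=\sigma_ic,\qquad \rho_i=\sigma_i\rho\qquad\text{for all } i.
\]
As $\la$ is primitive and the $\eta_i$ generate $\Z^n$, we have $c=\pm1$ and $\mu\equiv\pm\rho\la$ mod $p$. Thus $\la\in\Ss(\De)$ and $G=T_\la[p]$.

Finally, the $\sigma_i$ are determined by the residues up to a common sign. So $\pm\la$ are the only primitive vectors that annihilate $V$, and $V=\la^\perp$. Corollary~\ref{cor:V} now says that $\la$ is good for $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Every $\la\in\Ss(\De)$ is good for all $u$ outside the hyperplanes $\{\ell_i=\ell_j\}$. So the equivalence in (i) follows from Proposition~\ref{prop:mono}. If $T_\la[p]=T_{\la'}[p]$ with $\la,\la'\in\Ss(\De)$, then the vectors $(\langle\eta_i,\la\rangle)_i$ and $(\langle\eta_i,\la'\rangle)_i$ are proportional mod $p$. Their entries lie in $\{0,\pm1\}$ and $p>2$, so $\la'=\pm\la$.

For (ii), if $\De$ is star Ewald then probes displace all nonzero interior points by \cite[Theorem~1.2]{M}, and Lemma~\ref{le:probe}(ii) applies. Conversely, suppose that each noncentral fiber is $G$-displaceable for some $G\cong(\Z/p)^{n-1}$. By Proposition~\ref{prop:mono}, every nonzero point of $U_p$ has a good $\la$. The same is then true along every ray from $0$. So probes displace all nonzero interior points, and $\De$ is star Ewald by the same theorem.
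\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:paff}]
Take Paffenholz's polytope, so that $n=6$, and let $p=11$. Some interior point $u\ne0$ is not displaceable by a probe. Hence no $\la\in\Ss(\De)$ is good for any point $tu$ with $0<t\le1$. Apply Proposition~\ref{prop:mono} to those $tu$ that lie in $U_{11}$.
\end{proof}

\begin{rmk}
Lemma~\ref{le:res} fails for $p=n+1$. For the monotone simplex one can then take all $\rho_i$ equal to $1$.
\end{rmk}

\section{Fibers that cannot be displaced symmetrically}

If a Hamiltonian is invariant under a nontrivial element of $T$, it is invariant under the closed subgroup which that element generates, and hence under a nontrivial finite subgroup. So it suffices to consider finite $G\ne\{1\}$. We use repeatedly the fact that a nontrivial finite subgroup of $\R/\Z$ meets the interval $[\frac13,\frac23]$.

\subsection{The $2$-dimensional case}

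\begin{example}\label{ex:12}
Start with the monotone hexagon, whose normals are $\pm e_1$, $\pm e_2$ and $\pm(e_1+e_2)$, and blow up all six vertices with the same size $\delta\in(0,\frac12)$. Call the resulting $12$-gon $\De$. Then $\ell_i(0)\ge1$ for all $i$.

Let $Q$ be the convex hull of the six original normals. If $\eta,\eta'$ are adjacent vertices of $Q$, then
\[
h_0\bigl((1-t)\eta+t\eta'\bigr)=1-\delta t,\qquad 0\le t\le\tfrac12 .
\]
So $h_0<1$ on $Q$ except at its vertices. Let $Q'\subset Q$ be the compact symmetric set of points that have a coordinate in $[\frac13,\frac23]+\Z$. For all $u$ in some neighborhood $U$ of $0$ we have $h_u<a(u)$ on $Q'$.

Given $G\neq\{1\}$, choose $\xi\in N_G$ with a coordinate in $[\frac13,\frac23]$. It lies in a unimodular lattice triangle with edges parallel to $e_1$, $e_2$ and $e_1+e_2$. If $v_0,v_1,v_2$ are its vertices, the six vectors $\pm(\xi-v_k)$ lie in $Q'\cap N_G$. Every integral vector is a sum of these. By Proposition~\ref{prop:cliff}, no fiber over $U$ is $G$-displaceable.
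\end{example}

\subsection{The general case}

We need a convex body that misses the lattice $\Z^n$ but is large with respect to every finer lattice.

\begin{lemma}\label{le:body}
There is a compact convex neighborhood $B=-B$ of $0$ in $\R^n$ such that $B\cap\Z^n=\{0\}$, while for every finite subgroup $G\ne\{1\}$ of $T$ each integral vector is a sum of elements of $B\cap N_G$.
\end{lemma}

\begin{proof}
Let $C$ be the convex hull of the points of $[0,1]^n$ that have some coordinate in $[\frac13,\frac23]$. It contains no integral point, since the vertices of the cube are extreme points. Put
\[
B=\conv\bigl(C\ \cup\ (-C)\ \cup\ [-\tfrac23,\tfrac23]^n\bigr)\subset[-1,1]^n .
\]
A nonzero integral point of $B$ would, after a change of sign, have a coordinate equal to $1$. But a point of $B$ with a coordinate equal to $1$ lies in $C$. Hence $B\cap\Z^n=\{0\}$.

Since $B=-B$, it remains to write each $e_j$ as a difference of two elements of $B\cap N_G$. Suppose first that $G$ projects nontrivially to the $j$th circle. Choose $\xi\in N_G$ with $\xi_j\in[\frac13,\frac23]$ and with its other coordinates in $[-\frac12,\frac12]$. Then $\xi$ and $\xi-e_j$ both lie in $[-\frac23,\frac23]^n$.

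Otherwise $G$ projects nontrivially to the $k$th circle for some $k\ne j$. Choose $\xi\in N_G\cap[0,1)^n$ with $\xi_k\in[\frac13,\frac23]$. Then $\xi_j=0$, so $\xi$ and $\xi+e_j$ both lie in $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Let $\|\cdot\|$ be the norm with unit ball $B$. It is the support function of the polar body $B^\circ$. By Lemma~\ref{le:body} there is $\eps>0$ with $\|\eta\|>1+\eps$ for all nonzero $\eta\in\Z^n$.

Choose a smooth polytope $\De$ with
\[
B^\circ\subset\intt\De,\qquad \De\subset\intt\bigl((1+\eps)B^\circ\bigr).
\]
To obtain one, first take a rational polytope $P$ with these properties. By projective toric resolution of singularities \cite[\S11.1]{CLS} there is a smooth polytope $R$ whose normal fan refines that of $P$. Then $\De=P+\delta R$ is smooth, and has the required properties for small $\delta>0$.

For all $u$ in a neighborhood $U$ of $0$ we still have $B^\circ\subset\De-u\subset(1+\eps)B^\circ$, that is, $\|\cdot\|\le h_u\le(1+\eps)\|\cdot\|$. Therefore
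\[
h_u(\xi)\le1+\eps<\|\eta_i\|\le\ell_i(u)
\]
for every $\xi\in B$ and every $i$. By Lemma~\ref{le:body}, the hypothesis of Proposition~\ref{prop:cliff} holds for all $u\in U$ and all finite $G\ne\{1\}$.
\end{proof}

\end{document}
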